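\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\2}{{\bf 2}}
\newcommand{\mE}{{\mathbb E}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\bo}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Polynomial splines on sparse uniform sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subset of density $\delta$ of a finite abelian group. We study when a function on $X$ whose alternating sums vanish on most $m$-dimensional cubes in $X$ is close to a polynomial of degree $<m$. Kazhdan and Ziegler proved this when the Gowers $U_m$ norm of $1_X/\delta-1$ is polynomially small in $\delta$. We show that a bound independent of $\delta$ suffices in $U_{m+1}$, and that for every $m\ge2$ no such bound suffices in $U_m$. For $U_m$ we obtain an exponent that does not depend on $m$, and the optimal exponent for exact extension when $m=2$. The positive results hold up to the sharp error rate $2^{-m}$.
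\end{abstract}

\maketitle

\section{Introduction}

A map $f$ between abelian groups is called a polynomial of degree $<m$ if
\[
\sum_{\bo\in\{0,1\}^m}(-1)^{|\bo|}f(x+\bo_1v_1+\dots+\bo_mv_m)=0
\]
for all $x,v_1,\dots,v_m$. For functions from a vector space over a prime field to that field this is the usual notion. The criterion is stable: a function that satisfies it on most cubes agrees with a polynomial at most points \cite{akklr,kr}. Kazhdan and Ziegler \cite{kz} extended this to functions given only on a subset $X$, where only cubes inside $X$ can be tested. They assume that $X$ is Gowers uniform of order $m$, with an error that is a large power of both the density of $X$ and the proportion of failed tests.

The natural scale on which to measure the uniformity of a set of density $\delta$ is $\delta$ itself. One would therefore like to assume only that $1_X/\delta$ is close to $1$ in a Gowers norm, with no relation between the error and $\delta$. We determine the order of uniformity for which this is enough: it is $m+1$, and not $m$. We also sharpen all three constants in the theorem of \cite{kz}.

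\subsection{Definitions and statement of results}
Throughout, $G$ is a finite abelian group, $H$ is any abelian group, and $X\subset G$ is a nonempty set of density $\delta$. Write $\2^m=\{0,1\}^m$. An $m$-cube is a pair $(x|\bar v)\in G\times G^m$. Its vertices $x+\bo\cdot\bar v$ are indexed by $\bo\in\2^m$ and may coincide. Let $C_m(X)$ be the set of $m$-cubes with all vertices in $X$. For $f:X\to H$ and $(x|\bar v)\in C_m(X)$ let $f_m(x|\bar v)$ be the alternating sum above. We write $\ep_m(f)$ for the proportion of $C_m(X)$ on which $f_m\neq0$, and $\dist(f,h)$ for the proportion of $X$ on which $f\ne h$. Polynomials are always defined on all of $G$.

The Gowers norms of a real function $F$ are given by
\[
\|F\|_{U_m}^{2^m}=\mE_{x,\bar v}\prod_{\bo\in\2^m}F(x+\bo\cdot\bar v),
\]
with conjugation at the odd vertices if $F$ is complex. As in \cite{kz}, $X$ is \emph{$(\eta,m)$-uniform} if $\|1_X-\delta\|_{U_m}<\eta$.

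The main theorem of \cite{kz} concerns vector spaces $G$. It provides $\alpha,B,C>0$, depending on $m$, such that if $0<\ep<\alpha$, $X$ is $(\eta,m)$-uniform with $\eta<(\ep\delta)^B$, and $\ep_m(f)\le\ep$, then $\dist(f,h)\le C\ep$ for some polynomial $h$ of degree $<m$.

\begin{definition}
$X$ is an \emph{$(m,\alpha)$-splining set} if for every $H$ and every $f:X\to H$ with $\ep_m(f)\le\alpha$ there is a polynomial $h$ of degree $<m$ with
\[
\dist(f,h)\le\frac{\ep_m(f)}{2^m-1}.
\]
\end{definition}

In particular, on such a set every function with $\ep_m(f)=0$ extends to a polynomial.

\begin{theorem}[Splining at any density]\label{main}
Let $m\ge2$, $0<\alpha<2^{-m}$ and $\kappa>0$. There is $c=c(m,\alpha,\kappa)>0$ such that the following holds whenever $X$ is $(c\delta,m+1)$-uniform or $(c\delta^{5/4},m)$-uniform.
\begin{enumerate}
\item For every $f:X\to H$ with $\ep_m(f)\le\alpha$ there is a polynomial $h$ of degree $<m$ with $\dist(f,h)\le \ep_m(f)/(2^m-1)+\kappa$.
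\item $X$ contains an $(m,\alpha)$-splining set $X'$ with $|X'|\ge(1-\kappa)|X|$.
\end{enumerate}
\end{theorem}

The order $m+1$ cannot be lowered, even for scalar functions on a vector space over a prime field.

\begin{theorem}[Order $m$ is not enough]\label{counter}
Let $m\ge2$. For every prime $p$ there are a finite vector space $V$ over $\mF_p$, a set $X\subset V$ of density $\delta\asymp p^{1-4^{m-1}}$ and a function $f:X\to\mF_p$ such that
\[
\|1_X/\delta-1\|_{U_m}^{2^m}=O_m(1/p),\qquad \ep_m(f)=O_m(1/p),
\]
but $\dist(f,h)\ge1-5/p$ for every polynomial $h:V\to\mF_p$ of degree $<m$.
\end{theorem}

Under a somewhat stronger hypothesis no points need to be removed. The next theorem improves the testing and extension theorems of \cite{kz} directly. The uniformity no longer depends on the error rate, and the exponent no longer depends on $m$.

\begin{theorem}[Splining on all of $X$]\label{exact}
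Let $m\ge2$ and $0<\alpha<2^{-m}$. There is $c=c(m,\alpha)>0$ such that every $(c\delta^B,m)$-uniform set of density $\delta$ is an $(m,\alpha)$-splining set, where
\[
B=36\ \text{ in general},\qquad B=3/2\ \text{ if }2G=0,\qquad B=5/4\ \text{ if }m=2 .
\]
\end{theorem}

\begin{proposition}[Sharpness]\label{sharp}
Let $m\ge2$.
\begin{enumerate}
\item There is a function on $X=G=\mF_2^n$ with $\ep_m(f)=2^{-m}$ and at distance at least $1/2$ from every polynomial.
\item The factor $1/(2^m-1)$ cannot be replaced by a number below $2^{-m}$.
\item Theorem \ref{exact} fails for $B<1+\frac1{2^m(2^m-3)}$, already for functions with $\ep_m(f)=0$. In particular $5/4$ is optimal for $m=2$.
\item One cannot take $X'=X$ in Theorem \ref{main}, even if $(c\delta,m+1)$-uniformity is replaced by $(c\delta,k)$-uniformity for any fixed $k$.
\end{enumerate}
\end{proposition}

\begin{remark}
We do not determine the best exponent in Theorem \ref{exact} for $m\ge3$, nor whether $5/4$ is optimal in Theorem \ref{main}. We do not compute the constants $c$.
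\end{remark}

Several earlier results are close to these. For $X=G=\mF_2^n$ and $H=\mF_2$, Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman \cite{bkssz} obtain distance $O(2^{-m}\ep)$ up to an absolute error rate. Proposition \ref{sharp}(1) rules out an absolute rate for general $H$. Fiz Pontiveros \cite{fp} and Conlon and Gowers \cite{cg} treat exact extension from random sets when $m=2$. Extension from high rank varieties is studied in \cite{kz2}, and Peluse \cite{peluse} gives a cohomological proof for quadrics.

The closest density-free results that we know concern complex-valued functions. Dodos and Kanellopoulos \cite{dk} and Tao and Ter\"av\"ainen \cite{tt} transfer inverse theorems for $U_m$ to majorants close to $1$ in $U_{2m}$. For counting $(m+1)$-term progressions, Conlon, Fox and Zhao \cite{cfz} show that $\|1_X/\delta-1\|_{U_m}=o(\delta^{m/2})$ suffices, while Shao \cite{shao} constructs Gowers uniform sets with few progressions.

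We now describe the proof of Theorem \ref{main}. The argument of \cite{kz} corrects $f$ by a majority vote over cubes, and has to count large configurations in $X$. We instead use induction on $m$. The derivative $\partial_af(x)=f(x+a)-f(x)$ is defined on $X\cap(X-a)$, and is close there to a polynomial $P_a$ of lower degree. Comparing three derivatives on an intersection of three translates of $X$ shows that $a\mapsto P_a$ is a cocycle, which can then be integrated. Intersections of three translates are all that we need beyond $U_m$, and one extra order of uniformity controls them.

The use of derivatives and cocycles is familiar from the case $X=G$ (see \cite{tz}), and the use of differences on sparse sets from \cite{fp}. The majority argument in Lemma \ref{integrate} is that of Blum, Luby and Rubinfeld \cite{blr}. Sections \ref{sec-reg} and \ref{sec-count} collect the counting statements, and Section \ref{sec-main} contains the induction. In Section \ref{sec-exact} we remove the additive error. Section \ref{sec-ex} contains the examples.

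\section{Regular sets}\label{sec-reg}

We fix $m$ and $\alpha$, and let all other objects vary along a sequence, to which $o(1)$ refers. Implied constants may depend on $m$. ``For almost all $a$'' means for all $a$ outside a set of density $o(1)$, with error terms uniform on the remaining set. A statement proved for all sequences holds uniformly, as one sees by taking a sequence of worst cases. In particular it is enough to prove Theorems \ref{main} and \ref{exact} with $c=o(1)$. All $L^p$ norms are taken with respect to uniform probability measures.

We use the Gowers--Cauchy--Schwarz inequality \cite{gowers}
\begin{equation}\label{gcs}
\Big|\mE_{x,\bar v}\prod_{\bo\in\2^k}\phi_\bo(x+\bo\cdot\bar v)\Big|\le\prod_\bo\|\phi_\bo\|_{U_k}
\end{equation}
for real functions $\phi_\bo$. Since $|\mE F|\le\|F\|_{U_j}$, its case of order $k+j$ gives
\begin{equation}\label{gcs2}
\Big\|\mE_x\prod_{\bo\in\2^k}\phi_\bo(x+\bo\cdot\bar v)\Big\|_{L^{2^j}(\bar v)}\le\prod_\bo\|\phi_\bo\|_{U_{k+j}}\qquad(k\ge0,\ j\ge1).
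\end{equation}

Put $\nu=1_X/\delta$ and $g=\nu-1$. For $\bar v\in G^j$ and $S\subset\2^j$ define
\[
\Delta_{\bar v}\nu(x)=\prod_{\bo\in\2^j}\nu(x+\bo\cdot\bar v),\qquad
\La_S[F](\bar v)=\mE_x\prod_{\bo\in S}F(x+\bo\cdot\bar v).
\]
Let $\La_j(\bar v)=\mE_x\Delta_{\bar v}\nu(x)$ and $N_j=\mE\La_j$, and abbreviate $r=\La_1$. A superscript indicates that $X$ is replaced by another set. For $j\ge1$ we have $N_j=\|\nu\|_{U_j}^{2^j}$. Also $\mE_t\La_{j+1}(\bar v,t)=\La_j(\bar v)^2$, and therefore
\[
N_1=1,\qquad N_{j+1}=\mE\La_j^2\ge N_j^2,\qquad N_{j+2}\ge\mE\La_j^4 .
\]

For $E\subset X$ let $\sigma_X(E)$ be the proportion of cubes in $C_m(X)$ with exactly one vertex in $E$. If $h$ is a polynomial of degree $<m$ and $E=\{x\in X:f(x)\ne h(x)\}$, then
\begin{equation}\label{unique}
\ep_m(f)\ge\sigma_X(E).
\end{equation}

\begin{lemma}\label{basic}
Suppose that $N_m=1+o(1)$.
\begin{enumerate}
\item $\|\La_j-1\|_2=o(1)$ for $j<m$, and $\|g\|_{U_m}=o(1)$.
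\item Let $E\subset X$ and $d=|E|/|X|$. A prescribed vertex of a random cube in $C_m(X)$ lies in $E$ with probability $d+o(1)$. Moreover
\[
\sigma_X(E)\ge\chi(d)-o(1),\qquad\text{where }\ \chi(d)=2^md\big(1-(2^m-1)d\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from $1\le\mE\La_j\le\mE\La_j^2\le N_m$. We prove the second by induction, the case $m=1$ being trivial. Let $S\subset\2^{m-1}$. By induction and \eqref{gcs}, $\La_S[\nu]$ has mean $1+o(1)$. By \eqref{gcs2}, its $L^2$ norm is at most $1+o(1)$. So $\|\La_S[\nu]-1\|_2=o(1)$. Expanding $g=\nu-1$ now gives $\|g\|_{U_m}^{2^{m-1}}=\|\La_{\2^{m-1}}[g]\|_2=o(1)$.

(2) Count cubes with the weight $\nu1_E$ at one or two prescribed vertices and $\nu$ at the others. We have $\|\nu1_E\|_{U_m}\le\|\nu\|_{U_m}$. By (1) and \eqref{gcs}, each weight $\nu$ can therefore be replaced by $1$ at a cost of $o(1)$. Two distinct vertices of a random cube in $G$ are independent and uniform, so the probabilities are $d+o(1)$ and $d^2+o(1)$. Inclusion--exclusion gives the last claim.
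\end{proof}

\begin{definition}
$X$ is \emph{$m$-regular} if $N_m=1+o(1)$ and, when $m\ge2$,
\[
\mE_t\La_{m-1}(\bar w,t)^3\le1+o(1)\quad\text{for almost all }\bar w\in G^{m-2}.
\]
\end{definition}

Every nonempty set is $1$-regular. If $X$ is $m$-regular, so is every subset of relative density $1-o(1)$, since both conditions are upper bounds on counts.

\begin{lemma}\label{criteria}
Let $m\ge2$. If $\|g\|_{U_{m+1}}=o(1)$, or if $\|g\|_{U_m}=o(\delta^{1/4})$, then $X$ is $m$-regular.
\end{lemma}

\begin{proof}
In both cases $\|g\|_{U_m}=o(1)$, so $N_m=1+o(1)$. We have $\La_{m-1}-1=\sum_S\La_S[g]$, the sum being over nonempty $S\subset\2^{m-1}$. It suffices to show that $\mE_t|\La_S[g](\bar w,t)|^3=o(1)$ for almost all $\bar w$.

In the first case \eqref{gcs2} gives $\|\La_S[g]\|_4=o(1)$, which is enough.

In the second case split $S$ into two parts according to the last coordinate. Use $|g|\le\delta^{-1}$ on the smaller part and $|g|\le1+\nu$ on the larger. This gives $|\La_S[g](\bar w,t)|\le\delta^{-|S|/2}M(\bar w)$, where $M=\La_{\2^{m-2}}[1+\nu]$ has mean $O(1)$. Hence
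\[
\mE_t|\La_S[g](\bar w,t)|^3\le M(\bar w)\cdot\delta^{-|S|/2}\,\mE_t\La_S[g](\bar w,t)^2 .
\]
By \eqref{gcs2}, the factor multiplying $M$ has mean at most $(\delta^{-1/2}\|g\|_{U_m}^2)^{|S|}=o(1)$. Apply Markov's inequality to both factors.
\end{proof}

\section{Counting lemmas}\label{sec-count}

We first show that a nonzero polynomial cannot vanish on nearly all of a uniform set.

\begin{lemma}\label{distance}
Fix $k\ge0$ and suppose that $\|\La^Z_k-1\|_1=o(1)$. Then a nonzero polynomial $Q$ of degree $\le k$ is nonzero on a proportion at least $4^{-k}-o(1)$ of $Z$.
\end{lemma}

\begin{proof}
Let $j$ be the degree of $Q$. We may assume $j\ge1$. Then $Q_j(x|\bar w)$ is independent of $x$, additive in each $w_i$, and not identically zero. So it is nonzero for at least a proportion $2^{-j}$ of all $\bar w$.

We have $N_k^Z=1+o(1)$, and $\|\La_j^Z-1\|_1=o(1)$ by hypothesis or by Lemma \ref{basic}(1). Thus a proportion at least $2^{-j}-o(1)$ of $C_j(Z)$ has a vertex at which $Q\ne0$. If $Q\neq0$ on a proportion $d$ of $Z$, then Lemma \ref{basic}(2) gives $2^jd\ge2^{-j}-o(1)$.
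\end{proof}

For the rest of this section $m\ge2$ and $X$ is $m$-regular. Put
\[
X_a=X\cap(X-a),\qquad X_{a,b}=X\cap(X-a)\cap(X-a-b),
\]
and let $K(a)=\mE_{\bar v\in G^{m-1}}\La_m(a,\bar v)$, the normalized size of $C_{m-1}(X_a)$. For $\bar w\in G^j$ and $F=\Delta_{\bar w}\nu$ put
\[
\rho_{\bar w}(a,b)=\mE_xF(x)F(x+a)F(x+a+b).
\]
When $j=0$ we write simply $\rho$. Expanding the averages gives
\begin{equation}\label{rho}
\mE_{a,b}\,\rho_{\bar w}=\La_j(\bar w)^3,\qquad \mE_{a,b}\,\rho_{\bar w}^2=\mE_t\La_{j+1}(\bar w,t)^3 .
\end{equation}

\begin{lemma}\label{inter}
\begin{enumerate}
\item $\|r-1\|_3$, $\|K-1\|_1$ and $\|\rho-1\|_2$ are $o(1)$. Also $\|\rho_{\bar w}-1\|_2=o(1)$ for almost all $\bar w\in G^{m-2}$.
\item For almost all $a$, the set $X_a$ is $(m-1)$-regular.
\item For almost all $(a,b)$, the set $Z=X_{a,b}$ satisfies $\|\La^Z_{m-2}-1\|_1=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
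We use the following observation. If $F\ge0$, $\mE F\le1+o(1)$, and $F\ge1-o(1)$ at almost all points, then $\|F-1\|_1=o(1)$. Indeed, the negative part of $F-1$ has mean $o(1)$.

(1) We have $\mE r=1$ and $\mE r^3\le1+o(1)$. The latter holds by definition if $m=2$, and by $\mE r^4\le N_3$ otherwise. The bound on $r$ follows from $|s-1|^3\le s^3-3s+2$ for $s\ge0$. The bounds on $\rho$ and $\rho_{\bar w}$ follow from \eqref{rho}. When $X_a$ is nonempty,
\begin{equation}\label{hered}
\La_j^{X_a}(\bar v)=\La_{j+1}(a,\bar v)/r(a)^{2^j}.
\end{equation}
So $K(a)=r(a)^{2^{m-1}}N_{m-1}^{X_a}\ge r(a)^{2^{m-1}}$. Since $\mE K=N_m$, the observation applies to $K$.

(2) By (1), $N^{X_a}_{m-1}=1+o(1)$ for almost all $a$. When $m\ge3$, the second condition for regularity follows from \eqref{hered} and Fubini's theorem.

(3) The mean of $\rho_{\bar w}(a,b)$ over all of its variables is $\mE\La_{m-2}^3\le N_m^{3/4}$. By (1) and the observation, $\mE_{\bar w,a,b}|\rho_{\bar w}(a,b)-1|=o(1)$. Finally $\La^Z_{m-2}(\bar w)=\rho_{\bar w}(a,b)/\rho(a,b)^{2^{m-2}}$.
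\end{proof}

The next lemma says that intersecting with one more translate of $X$ does not change averages.

\begin{lemma}[Sampling]\label{sampling}
\begin{enumerate}
\item Let $\beta:C_{m-1}(X)\to[0,1]$. For almost all $a$, the averages of $\beta$ over $C_{m-1}(X_a)$ and over $C_{m-1}(X)$ differ by $o(1)$.
\item For each $a$ let $E_a\subset X_a$ have relative density $d_a$. For almost all $(a,b)$, the events
\[
x\in E_a,\qquad x+a\in E_b,\qquad x\in E_{a+b}
\]
have probabilities $d_a+o(1)$, $d_b+o(1)$ and $d_{a+b}+o(1)$ for a random $x\in X_{a,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\bar w\in G^{m-2}$ put $W(x,t)=\Delta_{(\bar w,t)}\nu(x)$ and
\[
D_{\bar w}(a)=\mE_{x,t}\,\beta(x|\bar w,t)\,W(x,t)\big(W(x+a,t)-1\big).
\]
Write $|D_{\bar w}(a)|$ as $D_{\bar w}(a)$ times a sign depending on $a$, and apply Cauchy--Schwarz in $(x,t)$ with the weight $W$. This gives
\[
(\mE_a|D_{\bar w}(a)|)^2\le\mE W\cdot\mE_{a,a'}\big|\mE_{x,t}W(x,t)(W(x+a,t)-1)(W(x+a',t)-1)\big| .
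\]
The inner average equals
\[
\rho_{\bar w}(a,a'-a)^2-\La_{m-1}(\bar w,a)^2-\La_{m-1}(\bar w,a')^2+\La_{m-2}(\bar w)^2 .
\]
For almost all $\bar w$, each of these four squares is $1+o(1)$ in $L^1(a,a')$, and $\mE W=1+o(1)$. So $\mE_a|D_{\bar w}(a)|=o(1)$ for these $\bar w$.

For every $\bar w$ we have $\mE_a|D_{\bar w}(a)|\le\mE_t(\La_{m-1}^2+\La_{m-1})(\bar w,t)$. Since $\|\La_{m-1}-1\|_2=o(1)$, the exceptional $\bar w$ contribute $o(1)$. Thus $\mE_{\bar w}D_{\bar w}(a)=o(1)$ for almost all $a$. This quantity is $K(a)$ times the first average minus $N_{m-1}$ times the second.

(2) Put $u_a(x)=\nu(x)\nu(x+a)1_{E_a}(x)$, which has mean $r(a)d_a$. Then
\[
\mE_{a,s}\big|\mE_xu_a(x)g(x+s)\big|^2=\mE_{a,t,x}\,u_a(x)u_a(x+t)(r(t)-1)\le\mE_t\,r(t)^2|r(t)-1|,
\]
and this is $o(1)$ by Lemma \ref{inter}(1). So $\mE_xu_a(x)\nu(x+s)=d_a+o(1)$ for almost all $(a,s)$. Apply this to the pairs $(a,a+b)$, $(b,-a)$ and $(a+b,a)$, and divide by $\rho(a,b)=1+o(1)$.
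\end{proof}

\section{Proof of Theorem \ref{main}(1)}\label{sec-main}

By Lemma \ref{criteria} it suffices to prove the following.

\begin{proposition}\label{approx}
Fix $m\ge1$ and $\alpha<2^{-m}$. Let $X$ be $m$-regular and let $f:X\to H$ satisfy $\ep:=\ep_m(f)\le\alpha$. Then there is a polynomial $h$ of degree $<m$ with $\dist(f,h)\le\ep/(2^m-1)+o(1)$.
\end{proposition}

For $m=1$, $\ep$ is the probability that $f(x)\ne f(y)$ for random $x,y\in X$. So we may take $h$ to be the constant $f(y)$ for a suitable $y$.

Let $m\ge2$ and assume the proposition for $m-1$. Let $\ep_a=\ep_{m-1}(\partial_af)$, computed on $X_a$, with $\ep_a=0$ if $X_a$ is empty.

\begin{lemma}\label{twice}
We have $\mE_a\ep_a=\ep+o(1)$, and $\ep_a\le2\ep+o(1)$ for almost all $a$.
\end{lemma}

\begin{proof}
The first claim follows from $\ep N_m=\mE_aK(a)\ep_a$ and Lemma \ref{inter}(1).

For $c=(x|\bar v)\in C_{m-1}(X)$ let $\beta(c)$ be the proportion of the cubes $c'=(y|\bar v)\in C_{m-1}(X)$ with $f_{m-1}(c')\ne f_{m-1}(c)$. Then
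\[
\ep N_m=\mE_{x,\bar v}\,\Delta_{\bar v}\nu(x)\,\La_{m-1}(\bar v)\,\beta(x|\bar v).
\]
Since $\mE\,\La_{m-1}|\La_{m-1}-1|=o(1)$, the average of $\beta$ over $C_{m-1}(X)$ is $\ep+o(1)$.

As $c$ runs over $C_{m-1}(X_a)$, its translate $c+a$ runs over $C_{m-1}(X_{-a})$. If $f_{m-1}(c)\neq f_{m-1}(c+a)$, then $\beta(c)+\beta(c+a)\ge1$. So $\ep_a$ is at most the sum of the averages of $\beta$ over $C_{m-1}(X_a)$ and $C_{m-1}(X_{-a})$. Apply Lemma \ref{sampling}(1).
\end{proof}

Since $2\alpha<2^{-(m-1)}$, Lemmas \ref{twice} and \ref{inter}(2) allow us to use the induction hypothesis for almost all $a$. For these $a$ we obtain polynomials $P_a$ of degree $<m-1$ such that the set $E_a=\{x\in X_a:\partial_af(x)\ne P_a(x)\}$ has relative density
\begin{equation}\label{da}
d_a\le\frac{\ep_a}{2^{m-1}-1}+o(1)\le\frac{2\alpha}{2^{m-1}-1}+o(1).
\end{equation}
For the remaining $a$ put $P_a=0$. Define
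\[
Q_{a,b}(x)=P_a(x)+P_b(x+a)-P_{a+b}(x).
\]

\begin{lemma}\label{cocycle}
$Q_{a,b}\equiv0$ for almost all $(a,b)$.
\end{lemma}

\begin{proof}
On $X_{a,b}$ we have $\partial_af(x)+\partial_bf(x+a)=\partial_{a+b}f(x)$. So $Q_{a,b}$ vanishes outside the three events of Lemma \ref{sampling}(2).

Suppose that $m\ge3$. For almost all $(a,b)$, the proportion of $X_{a,b}$ on which $Q_{a,b}\ne0$ is at most $6\alpha/(2^{m-1}-1)+o(1)$. We have
\[
\frac{6\alpha}{2^{m-1}-1}<\frac{6\cdot2^{-m}}{2^{m-1}-1}\le4^{-(m-2)} .
\]
So Lemmas \ref{inter}(3) and \ref{distance} give $Q_{a,b}\equiv0$.

Suppose that $m=2$. Now $P_a$ and $Q_{a,b}$ are constants. For almost all $a$ we have $d_a<1/2$, and $\ep_a\ge\psi(d_a)$ by \eqref{unique}, where $\psi(d)=2d(1-d)$. If $Q_{a,b}=0$, none of the three events can occur alone. If $Q_{a,b}\ne0$, one of them always occurs. Hence, for almost all $(a,b)$,
\begin{equation}\label{tri}
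d_b+d_{a+b}\ge\begin{cases}d_a-o(1)&\text{if }Q_{a,b}=0,\\ 1-d_a-o(1)&\text{if }Q_{a,b}\ne0.\end{cases}
\end{equation}
Let $s,t,d\in[0,1/2]$. If $s+t\ge d$, then $\psi(s)+\psi(t)\ge\psi(d)$, since $\psi$ is concave and increasing on $[0,1/2]$. If $s+t\ge1-d$, then
\[
\psi(s)+\psi(t)=1-2(\tfrac12-s)^2-2(\tfrac12-t)^2\ge1-2d^2 .
\]
Let $\pi_a$ be the proportion of $b$ with $Q_{a,b}\ne0$. Averaging $\ep_b+\ep_{a+b}$ over $b$ gives, for almost all $a$,
\[
2\ep+o(1)\ge(1-\pi_a)\psi(d_a)+\pi_a(1-2d_a^2)=\tfrac12+(1-2d_a)\big(\pi_a-\tfrac12+d_a\big).
\]
As $2\alpha<1/2$, this forces $\pi_a<1/2-d_a$.

For every $t$ we have $Q_{a,b}=Q_{a,b+t}+Q_{b,t}-Q_{a+b,t}$. So $Q_{a,b}\neq0$ implies $\pi_a+\pi_b+\pi_{a+b}\ge1$. Outside a set of pairs of density $o(1)$, it would then follow from \eqref{tri} that
\[
1<\tfrac32-(d_a+d_b+d_{a+b})\le\tfrac12+o(1),
\]
which is impossible.
\end{proof}

\begin{lemma}\label{integrate}
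There is a polynomial $F$ of degree $<m$ with $\partial_aF=P_a$ for almost all $a$.
\end{lemma}

\begin{proof}
Let $\tau=o(1)$ be the proportion of pairs with $Q_{a,b}\not\equiv0$. Put $R_{a,y}(x)=P_{a+y}(x)-P_y(x+a)$. If $Q_{a+y,y'-y}$ and $Q_{y,y'-y}$ both vanish, then $R_{a,y}=R_{a,y'}$. So for \emph{every} $a$ there is a polynomial $P'_a$ of degree $<m-1$ that equals $R_{a,y}$ for all but a proportion $2\tau$ of $y$. Since $R_{a,y}=P_a$ when $Q_{a,y}\equiv0$, we have $P_a'=P_a$ for almost all $a$.

The identity $R_{a,b+y}(x)+R_{b,y}(x+a)=R_{a+b,y}(x)$ holds for all $y$. Once $6\tau<1$, a suitable choice of $y$ gives
\[
P'_a(x)+P'_b(x+a)=P'_{a+b}(x)\qquad\text{for all }a,b,x .
\]
Put $F(x)=P'_x(0)$. Then $\partial_aF=P_a'$ for every $a$, so $F$ has degree $<m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
The probability that $f-F$ takes different values at two random points of $X$ is $\mE_a\,r(a)d_a+o(1)$. By \eqref{da} and Lemma \ref{twice} this is at most $\ep+o(1)$. Adding a constant to $F$, we obtain a polynomial $h$ with $d:=\dist(f,h)\le\alpha+o(1)<2^{-m}$.

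By \eqref{unique} and Lemma \ref{basic}(2), $\chi(d)\le\ep+o(1)$. The concave function $\chi$ takes the value $2^{-m}$ at the two points
\begin{equation}\label{d0}
d_0=\frac1{2^m(2^m-1)}\qquad\text{and}\qquad2^{-m}.
\end{equation}
Since $\alpha<2^{-m}$, it follows that $d<d_0$. Hence $(2^m-1)d\le\chi(d)\le\ep+o(1)$.
\end{proof}

\section{Approximate splining implies exact splining}\label{sec-exact}

With $d_0$ as in \eqref{d0}, fix $d_1$ with $\alpha/(2^m-1)<d_1<d_0$. By Proposition \ref{approx} and \eqref{unique}, an $m$-regular set $X$ is an $(m,\alpha)$-splining set as soon as
\begin{equation}\label{expand}
\sigma_X(E)\ge(2^m-1)\frac{|E|}{|X|}\qquad\text{for all }E\subset X\text{ with }|E|\le d_1|X| .
\end{equation}
Lemma \ref{basic}(2) gives this except for very small $E$. We can either delete the offending points, as is usual for expanders, or show that there are none.

\begin{proof}[Proof of Theorem \ref{main}(2)]
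Fix $d_2\in(d_1,d_0)$ and $\lambda$ with
\[
2^m-1<\lambda<2^m\big(1-(2^m-1)d_2\big).
\]
Call $E\subset X$ \emph{poor} if $|E|\le d_2|X|$ and $\sigma_X(E)\le\lambda|E|/|X|$. The empty set is poor, and by Lemma \ref{basic}(2) every poor set has size $o(|X|)$. Let $E_0$ be a largest poor set. Then $X'=X\setminus E_0$ is $m$-regular.

Let $E\subset X'$ be nonempty with $|E|\le d_1|X'|$. Then $|E\cup E_0|\le d_2|X|$, and $E\cup E_0$ is not poor. A cube with exactly one vertex in $E\cup E_0$ either has exactly one vertex in $E_0$, or lies in $X'$ and has exactly one vertex in $E$. Therefore
\[
\lambda\frac{|E|+|E_0|}{|X|}<\sigma_X(E\cup E_0)\le\lambda\frac{|E_0|}{|X|}+\sigma_{X'}(E).
\]
As $|X'|=(1-o(1))|X|$, the set $X'$ satisfies \eqref{expand}.
\end{proof}

For Theorem \ref{exact} we count the cubes through an arbitrary fixed point. As in \cite{cfz}, Cauchy--Schwarz costs a power of the density. An entropy argument keeps this power bounded as $m$ grows.

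\begin{lemma}\label{corner}
Suppose that $\eta:=\|g\|_{U_m}=o(\delta^{B-1})$, with $B$ as in Theorem \ref{exact}. Then, uniformly in $x\in G$, $\bo^*\in\2^m\setminus\{0\}$ and $0\le u\le\nu$,
\[
\mE_{\bar v}\,u(x+\bo^*\cdot\bar v)\prod_{\bo\ne0,\bo^*}\nu(x+\bo\cdot\bar v)=\mE u+o(1).
\]
\end{lemma}

\begin{proof}
Translating $X$, we may assume $x=0$. Put $g_{\bo^*}=u$ and $g_\bo=g$ for $\bo\ne\bo^*$. It suffices to show that
\[
I(S):=\mE_{\bar v}\prod_{\bo\in S}g_\bo(\bo\cdot\bar v)=o(1)
\]
whenever $\bo^*\in S\subset\2^m\setminus\{0\}$ and $s:=|S|\ge2$. We use induction on $s$, simultaneously for all $\bo^*$ and $u$.

Choose a coordinate $i$. Let $S_1=\{\bo\in S:\bo_i=1\}$, $S_0=S\setminus S_1$ and $n=|S_1|$, and assume $n\ge1$. The induction hypothesis with $u=\nu$ gives $\mE\prod_{\bo\in S_0}(1+\nu)(\bo\cdot\bar v)=O(1)$. Also $|g_\bo|\le\min(1+\nu,\delta^{-1})$. So for $p\ge2$, with dual exponent $p'$,
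\begin{equation}\label{holder}
\Big\|\prod_{\bo\in S_0}g_\bo(\bo\cdot\bar v)\Big\|_{p'}=O(\delta^{-|S_0|/p}).
\end{equation}
This product does not involve $v_i$. By H\"older's inequality it remains to bound the $L^p$ norm of $\mE_{v_i}\prod_{\bo\in S_1}g_\bo(\bo\cdot\bar v)$.

Let $J$ be a set of $j\ge0$ coordinates not containing $i$, and take $p=2^{j+1}$. Divide $S_1$ into classes, two elements being in the same class if they agree outside $J$. Fix the $v_l$ with $l\in J$, and multiply together the factors in each class. Then apply \eqref{gcs2} in the remaining $m-1-j$ variables other than $v_i$. The resulting bound is a product of $U_m$ norms, one for each class. A singleton class other than $\{\bo^*\}$ contributes $\eta$, and any class of size $t$ contributes at most $\delta^{-t}$. If $L$ is the number of singleton classes other than $\{\bo^*\}$, we obtain
\begin{equation}\label{IS}
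|I(S)|=O\big(\delta^{-|S_0|/2^{j+1}}\,\eta^L\,\delta^{-(n-L)}\big).
\end{equation}

\emph{The general case.} Choose $i$ so that $n$ is maximal. Then $s\le mn$. If $n=1$, the elements of $S$ have disjoint supports, so the points $\bo\cdot\bar v$ are independent and $I(S)=0$. Suppose $n\ge2$, and let $j\ge0$ be minimal with $s\le2^{j+4}n$. We claim that $J$ can be chosen so that more than $n/2$ classes are singletons.

This is trivial if $j=0$. Otherwise $m\ge s/n>2^{j+3}\ge16j$, and each coordinate of a random element of $S$ equals $1$ with probability less than $t=2^{-j-3}$. Write $\Ent$ for Shannon entropy in bits. Subadditivity of entropy gives
\[
\log_2n\le\log_2s\le m\,t\log_2(e/t)\le m(j+5)2^{-j-3}.
\]
There are at least $(m-j)/j\ge15m/(16j)$ pairwise disjoint choices of $J$. Let $\bo$ be uniform in $S_1$. By the chain rule, the sum of $\Ent(\bo_J\mid\bo_{J^c})$ over these choices is at most $\log_2n$. So one of them satisfies
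\[
\Ent(\bo_J\mid\bo_{J^c})\le\tfrac{16}{15}\,j(j+5)2^{-j-3}\le\tfrac7{15}.
\]
The left side is the expected logarithm of the size of the class of $\bo$. It is therefore at least the probability that this class is not a singleton. This proves the claim.

It follows that $L\ge(n-1)/2\ge n/4$. Also $|S_0|/2^{j+1}\le8n$. So \eqref{IS} gives
\[
|I(S)|=O\big(\delta^{-9n}(\eta\delta)^L\big)=O\big((\eta\delta^{-35})^L\big)=o(1).
\]

\emph{The case $2G=0$.} Now $\bo\cdot\bar v$ is linear in $\bo\in\mF_2^m$. After a change of variables, any nonzero linear form $\ell$ on $\mF_2^m$ can serve as the coordinate $\bo_i$. A random $\ell$ with $\ell(\bo^*)=1$ takes the value $1$ at each other element of $S$ with probability $1/2$. So we can arrange that $\bo^*\in S_1$ and $n-1\ge\max(|S_0|,1)$. Take $J=\emptyset$, and use $\|u\|_{U_m}\le\|\nu\|_{U_m}=O(1)$ for the class $\{\bo^*\}$. Then $|I(S)|=O((\eta\delta^{-1/2})^{n-1})=o(1)$.

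\emph{The case $m=2$.} If $s=2$ then $I(S)=0$ by independence. If $s=3$, then $I(S)$ is the inner product of $u$ with the convolution of $g$ with $g$ or with its reflection. So $|I(S)|\le\|u\|_2\,\eta^2\le\delta^{-1/2}\eta^2=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The set $X$ is $m$-regular by Lemma \ref{criteria}. Let $E\subset X$ have relative density $d\le d_1$, and let $x\in E$. Apply Lemma \ref{corner} with $u=\nu$ and with $u=\nu1_E$. The number of cubes $(x|\bar v)\in C_m(X)$ with no other vertex in $E$ is at least
\[
\big(1-(2^m-1)d-o(1)\big)\,\delta^{2^m-1}|G|^m .
\]
By the symmetries of the cube, the same holds with $x$ at any other vertex. Since $|C_m(X)|=(1+o(1))\delta^{2^m}|G|^{m+1}$, we get
\[
\sigma_X(E)\ge2^md\big(1-(2^m-1)d_1-o(1)\big).
\]
This implies \eqref{expand}, because $d_1<d_0$.
\end{proof}

\section{Examples}\label{sec-ex}

Let $p$ be a prime, $e(t)=\exp(2\pi it/p)$ and $A=\mF_p^D$. Define $\Phi:V=\mF_p^{DN(m-1)}\to A$ by
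\[
\Phi(x)_i=\sum_{l=1}^Nx_{i,l,1}\,x_{i,l,2}\cdots x_{i,l,m-1}.
\]
This map has degree $m-1$. It turns cubes into solutions of a single linear equation.

\begin{lemma}\label{pull}
Let $(x|\bar v)$ be a random $m$-cube in $V$. The tuple $(\Phi(x+\bo\cdot\bar v))_\bo$ lies in the subspace
\[
\Big\{(y_\bo)\in A^{\2^m}:\sum_\bo(-1)^{|\bo|}y_\bo=0\Big\},
\]
and becomes uniformly distributed on it as $N\to\infty$.
\end{lemma}

\begin{proof}
The coordinates of $\Phi$ are independent, so we may take $D=1$. The tuple is a sum of $N$ independent copies of the tuple for $N=1$, which can take the value $0$. So its distribution tends to the uniform one on the span of the support.

Suppose that $(c_\bo)$ annihilates the support. Along a cube, each of the $m-1$ variables can be any affine function of $\bo$. Choosing each to be a coordinate of $\bo$ or the constant $1$, we get $\sum_\bo c_\bo\prod_{i\in T}\bo_i=0$ for all proper subsets $T\subset\{1,\dots,m\}$. By downward induction on $|\bo|$, the solutions of these equations are exactly the multiples of $(-1)^{|\bo|}$.
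\end{proof}

For $Y\subset A$ write $\hat\mu(\xi)=\mE_{y\in Y}e(\xi\cdot y)$, and let $X=\Phi^{-1}(Y)$. By the lemma, as $N\to\infty$,
\begin{equation}\label{limit}
\delta\to\frac{|Y|}{|A|},\qquad\|\nu-1\|_{U_m}^{2^m}\to\sum_{\xi\ne0}|\hat\mu(\xi)|^{2^m}.
\end{equation}
Restricting to a face of the cube, we also get $\|e(\xi\cdot\Phi)\|_{U_{m-1}}\to0$ for $\xi\ne0$.

\begin{proof}[Proof of Theorem \ref{counter}]
We take Hermitian matrices of rank one and hide one diagonal entry. Put $k=2^{m-1}$ and $n=k+1$. Let $\mathcal H$ be the $\mF_p$-space of Hermitian $n\times n$ matrices over $\mF_{p^2}$, identified with its dual by $\xi\cdot M=\operatorname{tr}(\xi M)$. Write $\mathcal H=A\oplus\mF_pE_{nn}$, where $A=\{M:M_{nn}=0\}$ and $E_{nn}$ is the matrix unit. Let
\[
\tilde Y=\{zz^*:z\in\mF_{p^2}^n,\ z_1\ne0\}.
\]
On $\tilde Y$ we have $M_{nn}=M_{n1}M_{1n}/M_{11}$. So $\tilde Y$ is the graph of a function $\phi:Y\to\mF_p$ on a set $Y\subset A$, and $|Y|/|A|=(p-1)p^{-k^2}$. Put $X=\Phi^{-1}(Y)$ and $f=\phi\circ\Phi$, with $N$ large in terms of $p$ and $m$.

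For $\xi\in\mathcal H$ let $\hat\mu(\xi)=\mE_{M\in\tilde Y}e(\xi\cdot M)$. For $\xi\in A$ this agrees with the earlier notation. If $\xi$ has rank $j$, diagonalizing it gives $\mE_ze(z^*\xi z)=(-p)^{-j}$. Deleting the first row and column leaves a matrix of rank $j'\ge j-2$, and
\[
\hat\mu(\xi)=\frac{(-p)^{-j}-p^{-2}(-p)^{-j'}}{1-p^{-2}} .
\]
Thus $|\hat\mu(\xi)|\le3p^{-j}$, and $|\hat\mu(\xi)|\ge p^{-1}-p^{-2}$ if $j=1$.

\emph{Uniformity.} Choosing first the kernel and then a form on the quotient, we see that there are $O(p^{j(2n-j)})$ matrices of rank $j$. Their contribution to $\sum|\hat\mu|^{2k}$ is $O(p^{j(2-j)})$. Ranks $j\ge3$ therefore contribute $O(p^{-3})$.

If $\xi\ne0$, a random $z$ satisfies $z^*\xi z=0$ with probability $O(1/p)$, by the Gauss sum above. Since $GL_n(\mF_{p^2})$ preserves rank and is transitive on nonzero vectors, only a proportion $O(1/p)$ of the matrices of rank $2$ lie in $A$. They contribute $O(1/p)$.

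The matrices of rank one are the $zz^*$ with $z\neq0$, and there are $(p^{2n}-1)/(p+1)$ of them. Such a matrix lies in $A$ only if $z_n=0$. So only $O(p^{2n-3})$ of them lie in $A$, and these also contribute $O(1/p)$. Altogether
\begin{equation}\label{sums}
\sum_{\xi\in A\setminus\{0\}}|\hat\mu(\xi)|^{2k}=O(1/p),\qquad\sum_{\xi\in\mathcal H}|\hat\mu(\xi)|^{2k}\ge p-O(1),
\end{equation}
where the second bound comes from rank one alone. The first bound and \eqref{limit} give the uniformity of $X$.

\emph{The test.} Choose $2k$ independent elements of $\tilde Y$ and form their alternating sum. By \eqref{sums}, its component in $A$ vanishes with probability $(1+O(1/p))/|A|$. The whole sum vanishes with probability at least $(p-O(1))/|\mathcal H|=(1-O(1/p))/|A|$. By Lemma \ref{pull}, the ratio of the second probability to the first is the limit of $1-\ep_m(f)$. Hence $\ep_m(f)=O(1/p)$.

\emph{Distance.} Let $h$ be a polynomial of degree $<m$ and let $t\in\mF_p\setminus\{0\}$. Put $T_\xi=\xi\cdot\Phi+th$ and $w(\xi)=\mE_{x\in V}e(-T_\xi(x))$. Fourier inversion on $A$ gives, as $N\to\infty$,
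\[
\mE_{x\in X}e\big(t(f-h)(x)\big)=(1+o(1))\sum_{\xi\in A}\hat\mu(\xi+tE_{nn})\,w(\xi).
\]
For fixed $y$, the function $T_\xi(x+y)-T_{\xi'}(x)$ differs from $(\xi-\xi')\cdot\Phi(x)$ by a polynomial of degree $<m-1$. So for $\xi\ne\xi'$,
\[
|w(\xi)w(\xi')|=\big|\mE_y\mE_xe(T_\xi(x+y)-T_{\xi'}(x))\big|\le\|e((\xi-\xi')\cdot\Phi)\|_{U_{m-1}}=o(1),
\]
uniformly in $h$. Hence $\sum_\xi|w(\xi)|\le1+o(1)$. Since $|\hat\mu(\xi+tE_{nn})|\le3/p$, averaging over all $t\in\mF_p$ shows that $f=h$ on a proportion at most $4/p+o(1)$ of $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) Take $H=\mZ$ and $f(x)=x_1\in\{0,1\}$. Then $f_m(x|\bar v)\ne0$ exactly when every $v_i$ has first coordinate $1$. Polynomials from a finite group to $\mZ$ are constant.

(2) Take $X=G$ large and $f=1_{\{0\}}$. Then $\ep_m(f)\le2^m/|G|$, and $f$ is not a polynomial of degree $<m$ by Lemma \ref{distance}.

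(3) We use Kopparty's variant of the pseudorandom Cayley graphs without short odd cycles of Alon \cite{alon} and Alon and Kahale \cite{ak}. Let $q$ be a large power of $2$, let $R=2^m-1$ and $A=\mF_q^R$, and put
\[
Y=\{(xy,xy^2,\dots,xy^R):x,y\in\mF_q,\ \Tr x=1,\ y\ne0\},
\]
where $\Tr$ is the trace to $\mF_2$. Then $|Y|=q(q-1)/2$.

No sum of an odd number of at most $R$ elements of $Y$ is zero. Indeed, by Vandermonde's determinant the $x$'s belonging to each value of $y$ would sum to zero. But one of these groups has odd size, and its sum has trace $1$.

A nontrivial character of $A$ corresponds to a nonconstant polynomial $P(y)$ of degree at most $R$. Its average over $Y$ is the proportion of $y\neq0$ with $P(y)=0$ minus the proportion with $P(y)=1$. So $|\hat\mu(\xi)|\le R/(q-1)$ for $\xi\ne0$, and $\sum_{\xi\ne0}|\hat\mu(\xi)|^{2^m}=O(1/q)$.

Let $X=\Phi^{-1}(Y)\cup\{0\}$ with $p=2$ and $N$ large. The extra point does not affect \eqref{limit}. Thus $\delta\asymp q^{-(2^m-3)}$ and
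\[
\|1_X-\delta\|_{U_m}=O\big(\delta^{1+1/(2^m(2^m-3))}\big).
\]
The values of $\Phi$ on a cube sum to zero, and $\Phi(0)=0$. So every cube in $X$ has an even number of vertices at $0$. Hence $f=1_{\{0\}}:X\to\mF_2$ has $\ep_m(f)=0$. By Lemmas \ref{basic}(1) and \ref{distance}, it does not extend to a polynomial of degree $<m$.

(4) We may assume $k\ge m$. Let $\lambda\to0$ and $n=\lfloor\lambda^{-7/2}\rfloor$, and put $w(x)=\prod_{i=1}^n(1-\lambda(-1)^{x_i})$ on $\mF_2^n$. Expanding the product in each coordinate gives
\[
\|w\|_{U_k}^{2^k}=(1+O_k(\lambda^4))^n\to1,\qquad
\mE_{\bar v}\prod_{\bo\in\2^m\setminus\{0\}}w(\bo\cdot\bar v)=(1-b\lambda^3+O(\lambda^4))^n\to0 .
\]
Here $b\ge1$ is the number of two-dimensional subspaces of $\mF_2^m$.

Include each $(x,z)\in\mF_2^n\times\mF_2^N$ in $X$ independently with probability $w(x)/\max w$, and add the point $0$. As $N\to\infty$, a random pair of either of the two configurations above has all its vertices distinct with probability tending to $1$. By Chebyshev's inequality, for large $N$ some choice of $X$ has the same two limits with $\nu$ in place of $w$.

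The first limit and Lemma \ref{basic}(1) give $\|\nu-1\|_{U_k}\to0$. The second gives $\ep_m(f)=o(1/|X|)$ for $f=1_{\{0\}}$. By Lemma \ref{distance}, $f$ is at distance at least $1/|X|$ from every polynomial of degree $<m$. So $X$ is not a splining set.
\end{proof}

\end{document}
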